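# Non-existence of steady three-dimensional flows of second grade fluids with a non-homogeneous boundary velocity.

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two dimensions, the steady equations of second grade fluids have a solution for every tangential boundary velocity, whatever its size. We prove that this is false in three dimensions. In every smooth bounded domain, for all material constants $\nu,\alpha>0$ and every smooth force, there is a non-empty open set of smooth tangential boundary velocities for which no solution exists in the variational class $H^3$. The obstruction is an infinite family of compatibility conditions, which appears as soon as the boundary velocity has a sink where its surface divergence is at most $-2\nu/\alpha$. This threshold is exact. For a polynomial boundary velocity in a ball, we construct solutions at every Weissenberg number when the Reynolds number is small, and we find the optimal integrability of their third derivatives.

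**Résumé.** En dimension deux, le problème stationnaire des fluides de grade deux admet une solution pour toute vitesse tangentielle donnée au bord. Nous montrons que ce résultat est faux en dimension trois : dans tout domaine borné régulier, il existe un ouvert non vide de données régulières sans solution dans $H^3$. L'obstruction apparaît dès que la vitesse au bord possède un puits où sa divergence surfacique est au plus $-2\nu/\alpha$. Un exemple dans la boule montre que ce seuil est optimal.

**Key words.** second grade fluid, steady transport equation, non-existence, critical Weissenberg number

## 0. Introduction.

The steady motion of a fluid of second grade in a bounded domain $\Omega$, with boundary $\Gamma$, is governed by
$$
-\nu\Delta u+\operatorname{curl}(u-\alpha\Delta u)\times u+\nabla P=f,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma, \tag{0.1}
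$$
where $\nu>0$ and $\alpha>0$. Set $\sigma=\nu/\alpha$ and $z=\operatorname{curl}(u-\alpha\Delta u)$. The curl of (0.1) is the steady transport equation
$$
\sigma z+u\cdot\nabla z-z\cdot\nabla u=G,\qquad G=\sigma\operatorname{curl}u+\operatorname{curl}f. \tag{0.2}
$$

In two dimensions the term $z\cdot\nabla u$ is absent. The method of Cioranescu and Ouazar [8], which seeks $u\in H^1$ with $z\in L^2$, then applies to data of any size. Girault and Scott [11] obtained existence in this class for every tangential $g$. Bernard [5] extended this to data with inflow and zero flux through each component of $\Gamma$. His $H^1$ theory of the transport equation [4], which is our starting point, serves there to prove uniqueness.

In three dimensions, existence is known for small data: see [2,6,9] for $g=0$, [3] for tangential $g$, and [14] for data with inflow. To our knowledge, it was not known whether a restriction on the data is necessary.

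We show that it is. If $g$ is tangential, the normal component $\rho=z\cdot n$ satisfies an equation on $\Gamma$ which involves only the data:
$$
\sigma\rho+\operatorname{div}_\Gamma(\rho g)=F,\qquad F=\sigma\operatorname{curl}_\Gamma g+\operatorname{curl}f\cdot n. \tag{0.3}
$$
This determines $\rho$ from the values of $F$ upstream. Near a sufficiently strong sink of $g$, we prove that the condition $z\in L^2(\Omega)$ determines $\rho$ a second time, from the values of $F$ downstream (Theorem 2.1). The two values generically disagree, and then (0.1) has no solution in $H^3$, of any size or symmetry (Theorem 2.3).

The simplest instance is the unit ball $B$ with
$$
f=0,\qquad g=e_3-x_3x+\mu\,e_3\times x. \tag{0.4}
$$
Here $\alpha/\nu$ is the Weissenberg number and $1/\nu$ the Reynolds number. For $\mu=0$ there is a polynomial solution for all $\nu$ and $\alpha$. **For every $\mu\ne0$, there is no solution in $H^3$ if $\alpha/\nu\ge1$.** For each value $\alpha/\nu<1$ there is one when the Reynolds number is small. Theorem 3.1 gives the corresponding threshold for $z\in L^q$, $1<q<\infty$.

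These results concern regular solutions. Singular ones may survive, and Theorem 3.1 constructs some. The case $g=0$ with a large force remains open.

Singularities downstream of a stagnation point, with an exponent depending on the Weissenberg number, are familiar for Maxwell and Oldroyd-B fluids, from calculations with a prescribed velocity and from simulations [1,15,16]. Here the interior velocity is unknown and no bound on it is available. We use Cauchy's classical vorticity formula, and our compatibility conditions resemble Melnikov integrals.

Section 1 presents the example (0.4). Section 2 proves non-existence in general domains, and Section 3 shows that the threshold is exact. The Appendix treats solutions in $W^{2,p}$ and time-dependent solutions.

We now fix the notation and recall the results that we use. The domain $\Omega\subset\mathbb R^3$ is bounded and of class $C^\infty$, $n$ is its exterior normal, and $d$ is the distance to $\Gamma$. The data are of class $C^\infty$, with $g\cdot n=0$. We write $\operatorname{curl}_\Gamma g=\operatorname{curl}\tilde g\cdot n$ for any $C^1$ extension $\tilde g$ of $g$. For $1<q<\infty$, set
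$$
V_q=\{u\in W^{3,q}(\Omega)^3:\ u\in C^{1,\gamma}(\overline\Omega)^3\text{ for some }\gamma>0\}.
$$
If $q>3/2$, then $V_q=W^{3,q}$. The solutions in $V_2=H^3$ are exactly those with $u\in H^1$ and $z\in L^2$. Indeed, for the latter, $\Delta u$ is locally the sum of an $H^1$ field and a gradient, and local regularity for the Stokes system applies.

A divergence-free field $h\in L^q$ has a normal trace, defined by $\langle h\cdot n,\varphi\rangle=\int_\Omega h\cdot\nabla\varphi$ for $\varphi\in C^1(\overline\Omega)$. It belongs to $H^{-1/2}(\Gamma)$ if $h\in L^2$.

A divergence-free $C^1$ field $u$ equal to $g$ on $\Gamma$ generates a group $X_t$ of volume-preserving $C^1$ diffeomorphisms of $\overline\Omega$. On $\Gamma$, this is the smooth flow of $g$. A *sink* is a zero $b$ of $g$ at which both eigenvalues of $Dg(b)$ have negative real part. We set
$$
\kappa(b)=-\operatorname{div}_\Gamma g(b)>0,\qquad \Gamma_b=\{x\in\Gamma:\ X_t(x)\to b\text{ as }t\to+\infty\}.
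$$
The open set $\Gamma_b$ is the *basin* of $b$. A *source* and its basin are defined by replacing $g$ with $-g$.

**Theorem 0.1** ([17,18]). *The flow of a $C^\infty$ vector field on $\Gamma$ satisfies*
$$
\limsup_{t\to+\infty}\frac1t\log\int_\Gamma|DX_t|\,dS\le0 .
$$

Indeed, Yomdin [17] bounds the exponential growth rate of the volume of a compact smooth submanifold, under a $C^\infty$ map of a compact manifold, by the topological entropy. Young [18] shows that flows on compact surfaces have zero entropy. Apply this to $\mathrm{id}\times X_1$ and the diagonal of $\Gamma\times\Gamma$.

**Theorem 0.2.** *Let $1<q<\infty$ and $0<\gamma<1$.*

*(a)* ([13]) *Every divergence-free $h\in L^q(B)$ is the curl of a field $A$ with $\|A\|_{W^{1,q}}\le C\|h\|_{L^q}$ and $|A(x)|\le C\int_B|h(y)|\,|x-y|^{-2}dy$.*

*(b)* ([7,10]) *The solution of $-\Delta w+\nabla\pi=A$, $\operatorname{div}w=0$ in $B$, $w=0$ on $\partial B$, satisfies $\|w\|_{W^{3,q}}\le C\|A\|_{W^{1,q}}$. If $A=\operatorname{div}\mathbb A$, then $\|w\|_{C^{1,\gamma}}\le C\|\mathbb A\|_{C^{0,\gamma}}$.*

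## 1. Examples in the unit ball.

We take the data (0.4), and write $\xi=e_3\times x$ and $r=|\xi|$. A field is *axisymmetric* if it commutes with the rotations about the $x_3$-axis. Since $B$ is simply connected, (0.2) is equivalent to the first equation of (0.1).

### 1.1 Example 1: $\mu=0$.

Hill's vortex [12],
$$
U=(2|x|^2-1)e_3-x_3x,
$$
is divergence-free and equals $g$ on $\Gamma$. We have $\Delta U=10e_3$ and $z=\operatorname{curl}U=-5\xi$. Axisymmetry gives $U\cdot\nabla\xi=\xi\cdot\nabla U$, so (0.2) holds. Thus $U$ solves (0.1) for all $\nu$ and $\alpha$.

### 1.2 Example 2: $\mu\ne0$.

On $\Gamma$, the flow satisfies $\dot x_3=1-x_3^2$, so $\tau=\operatorname{artanh}x_3$ increases at unit speed. The pole $-e_3$ is a source, the pole $e_3$ is a sink with $\kappa=2$, and all other orbits join them. Using the extension $U+\mu\xi$ of $g$, we find $F=2\sigma\mu x_3$.

The functions
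$$
E_k=e^{k\tau}=\Big(\frac{1+x_3}{1-x_3}\Big)^{k/2},\qquad 0<k<2,
$$
satisfy $g\cdot\nabla E_k=kE_k$. They increase with $x_3$, hence
$$
c_k:=\int_\Gamma FE_k\,dS=4\pi\sigma\mu\int_{-1}^1x_3E_k\,dx_3\ne0. \tag{1.1}
$$

Suppose that $\sigma<2$ and that a smooth solution exists. Multiply (0.3) by $E_\sigma$ and integrate outside two polar caps of radius $s$. Only boundary terms remain on the left, and they are $O(s^{2-\sigma})$. Letting $s\to0$ gives $c_\sigma=0$, contrary to (1.1).

For solutions in $H^3$, the trace $\rho$ is only a distribution, and we must use the equation inside the domain to reach the exact threshold.

## 2. Non-existence when $g$ has a strong sink.

Let $b$ be a sink with $\kappa=\kappa(b)>\sigma$. For $\varphi\in C_c^\infty(\Gamma_b)$, define
$$
M(\varphi)=\int_{-\infty}^{+\infty}e^{\sigma t}\int_\Gamma F\,(\varphi\circ X_{-t})\,dS\,dt. \tag{2.1}
$$
The integral converges absolutely, because $X_t(\operatorname{supp}\varphi)$ has area $O(e^{-\kappa t})$ as $t\to+\infty$. It depends only on $\sigma$, $f$, $g$ and $\varphi$.

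**Theorem 2.1.** *Let $1<q<\infty$, and let $b$ be a sink of $g$ such that*
$$
\sigma\le\kappa(b)\Big(1-\frac1q\Big). \tag{2.2}
$$
*Suppose that (0.1) has a solution in $V_q$. If $q\ge2$, then $M(\varphi)=0$ for all $\varphi\in C_c^\infty(\Gamma_b)$. If $q<2$, this holds for all such $\varphi$ whose support also lies in the basin of a source.*

**Proof.** We first derive an integral form of (0.3), and then let the time tend to $+\infty$ and to $-\infty$.

**First step.** By (0.2), $u\cdot\nabla z\in L^q$. Testing against $\psi\circ X_{-t}$, with $\psi\in C_c^1(\Omega)$, shows that $t\mapsto z\circ X_t$ is of class $C^1$ with values in $L^q$, with derivative $(u\cdot\nabla z)\circ X_t$. Write $X_t^*h=(DX_t)^{-1}(h\circ X_t)$. Then (0.2) gives Cauchy's formula
$$
e^{\sigma T}X_T^*z-z=\int_0^Te^{\sigma t}X_t^*G\,dt,\qquad T\in\mathbb R. \tag{2.3}
$$

We have $\int X_t^*h\cdot\nabla\varphi=\int h\cdot\nabla(\varphi\circ X_{-t})$, so $X_t^*$ preserves divergence-free fields. The field $G$ is continuous and divergence-free, with $G\cdot n=F$. Taking normal traces in (2.3), we obtain
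$$
J(T)-J(0)=\int_0^Te^{\sigma t}\int_\Gamma F\,(\varphi\circ X_{-t})\,dS\,dt,\qquad J(T):=e^{\sigma T}\langle z\cdot n,\varphi\circ X_{-T}\rangle. \tag{2.4}
$$
It suffices to prove that $J(T)\to0$ as $T\to\pm\infty$.

**Second step.** The limit at $+\infty$ is given by the following lemma.

**Lemma 2.2.** *Let $u\in C^{1,\gamma}(\overline\Omega)$, $z\in L^q(\Omega)$ and $G\in C^0(\overline\Omega)$ be divergence-free, with $u=g$ on $\Gamma$. Suppose that $\sigma z+u\cdot\nabla z-z\cdot\nabla u=G$, where $\sigma$ is a real number of either sign satisfying (2.2). Then $J(T)\to0$ as $T\to+\infty$, for every $\varphi\in C_c^\infty(\Gamma_b)$.*

**Proof.** Formulas (2.3) and (2.4) hold, with $F=G\cdot n$. The matrix $A=Du(b)$ preserves the tangent plane at $b$ and has zero trace. Hence its third eigenvalue is $\kappa=n\cdot An$.

Let $y(x)$ be the projection of $x-b$ on the tangent plane along the corresponding eigenvector. Then $(y,d)$ are smooth coordinates near $b$. The function $u\cdot\nabla d$ is of class $C^{1,\gamma}$, vanishes on $\Gamma$, and has inward normal derivative $\kappa$ at $b$. Along orbits near $b$, therefore,
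$$
\dot d=d\,\big(\kappa+O(|x-b|^\gamma)\big),\qquad \dot y=Ay+O(|x-b|^{1+\gamma}). \tag{2.5}
$$

Choose a Euclidean norm on the tangent plane for which the symmetric part of $A$ is negative definite. In a small box $Q=\{|y|\le\delta,\ 0\le d\le\delta\}$ we then have, for some $c>0$,
$$
\dot d\ge\frac\kappa2d,\qquad \frac{d}{dt}|y|\le-c|y|+\frac c2d.
$$
In particular, an orbit can leave $Q$ only through the face $d=\delta$.

Let $Q_T$ be the set of points whose orbit stays in $Q$ during $[0,T]$. On such an orbit,
$$
d(t)\le\delta e^{-\kappa(T-t)/2},\qquad |y(t)|\le\delta e^{-ct}+d(t)/2.
$$
Thus $\int_0^T|X_t-b|^\gamma dt\le C$, independently of $T$. Now use (2.5) for $d$, and Gronwall's lemma with $|e^{tA}|\le Ce^{\kappa t}$ for $DX_T$. This gives
$$
d\le Ce^{-\kappa T}\ \text{ and }\ |DX_T|\le Ce^{\kappa T}\ \text{ on }Q_T,\qquad |Q_T|\le Ce^{-\kappa T}. \tag{2.6}
$$

Take a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[\delta/2,\infty)$. Set $\chi_T=\chi(d\circ X_T)$ on $Q_T$ and $\chi_T=0$ on $Q\setminus Q_T$. At the boundary of $Q_T$ relative to $Q$ we have $d\circ X_T=\delta$, so $\chi_T\in C^1(Q)$. Moreover, $\chi_T=1$ on $\Gamma\cap Q$ and $|\nabla\chi_T|\le Ce^{\kappa T}$.

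After replacing $\varphi$ by $\varphi\circ X_{-T_0}$ with $T_0$ large, we may extend it to a smooth function on $\overline\Omega$ supported in $\{|y|<\delta,\ d<\delta\}$. For each fixed divergence-free $h\in L^q$,
$$
L_T(h):=\int_Q\varphi\,h\cdot\nabla\chi_T=\langle h\cdot n,\varphi\rangle-\int_{Q_T}\chi_T\,h\cdot\nabla\varphi\ \longrightarrow\ \langle h\cdot n,\varphi\rangle \tag{2.7}
$$
as $T\to+\infty$. For $0\le t\le T$, the chain rule gives
$$
L_T(X_t^*h)=\int_{Q_T}\varphi\,(h\cdot\nabla\chi_{T-t})\circ X_t .
$$
From (2.6) and Hölder's inequality we deduce
$$
|L_T(X_t^*G)|\le Ce^{-\kappa t},\qquad e^{\sigma T}|L_T(X_T^*z)|\le Ce^{(\sigma-\kappa(1-1/q))T}\|z\|_{L^q(X_T(Q_T))}.
$$
The last quantity tends to zero, even with equality in (2.2), because $|X_T(Q_T)|=|Q_T|\to0$.

Apply $L_T$ to (2.3). Since $\sigma<\kappa$, (2.7) and dominated convergence yield
$$
-J(0)=\int_0^\infty e^{\sigma t}\int_\Gamma F\,(\varphi\circ X_{-t})\,dS\,dt.
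$$
Comparison with (2.4) proves the lemma. ♢

**Third step.** It remains to let $T\to-\infty$. If $\varphi$ is supported in the basin of a source, apply Lemma 2.2 to $(-u,z,-G,-\sigma)$. Condition (2.2) holds because $-\sigma<0$, and we obtain $J(T)\to0$.

Suppose now that $q\ge2$, so that $z\cdot n\in H^{-1/2}(\Gamma)$. For $\psi\in C^1(\Gamma)$,
$$
\|\psi\|_{H^{1/2}}^2\le C\|\psi\|_{W^{1,1}}(1+\|\psi\|_{L^\infty})\log(2+\|\psi\|_{C^1}).
$$
To see this, localize to charts and integrate the inequality
$$
\|\psi(\cdot+h)-\psi\|_{L^2}^2\le|h|\,\|\nabla\psi\|_{L^1}\min\big(2\|\psi\|_{L^\infty},\,|h|\,\|\nabla\psi\|_{L^\infty}\big)
$$
against $|h|^{-3}dh$ over the unit disc.

Take $\psi=\varphi\circ X_t$ with $t\to+\infty$. Its supremum is constant, its $C^1$ norm is at most $Ce^{Ct}$, and its $W^{1,1}$ norm grows subexponentially by Theorem 0.1. Hence
$$
|J(-t)|\le Ce^{-\sigma t}\|\varphi\circ X_t\|_{H^{1/2}}\to0,
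$$
which ends the proof of the theorem. ♢

The case of a source uses the equation only near the closure of the wall orbits through $\operatorname{supp}\varphi$. The obstruction therefore persists when $g$ has inflow and outflow away from that set, whatever additional condition is imposed at the inflow.

We can now state the main result.

**Theorem 2.3.** *Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, let $\nu,\alpha>0$, and let $f\in C^\infty(\overline\Omega)^3$, possibly zero. Let $\mathcal S$ be the non-empty open set of smooth tangential fields having a sink with $\kappa(b)>2\nu/\alpha$.*

*(i) There is a subset $\mathcal N$ of $\mathcal S$, open in the $C^1$ topology and dense in $\mathcal S$ in the $C^\infty$ topology, such that (0.1) has no solution in $H^3(\Omega)$ for any $g\in\mathcal N$.*

*(ii) Every smooth tangential field with a sink $b$ is a $C^\infty$ limit of fields $g$, equal to it near $b$, with the following property. For all but finitely many $\Lambda\ge2\nu/(\alpha\kappa(b))$, problem (0.1) with boundary velocity $\Lambda g$ has no solution in $H^3(\Omega)$.*

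**Proof.** The set $\mathcal S$ contains large multiples of the gradient of any Morse function on $\Gamma$. Let $\mathcal N$ consist of those $g$ for which $M(\varphi)\ne0$ for some sink with $\kappa(b)>2\sigma$ and some $\varphi\in C_c^\infty(\Gamma_b)$. By Theorem 2.1 with $q=2$, these data admit no solution in $H^3$.

**1) Openness.** Let $g\in\mathcal N$. Take a chart at $b$ in which the symmetric part of $Dg(b)$ is negative definite, and a small closed disc $D$ centred at $b$. For $g'$ close to $g$ in $C^1$, the flow of $g'$ maps $D$ into itself and contracts it to a sink. It brings $\operatorname{supp}\varphi$ into $D$ within a fixed time, and $\operatorname{div}_\Gamma g'<-2\sigma$ on $D$.

The integrand of the time integral (2.1) is therefore bounded by $Ce^{-\sigma|t|}$, uniformly in $g'$. For each $t$ it is continuous in $g'\in C^1$. So $M(\varphi)$ remains non-zero near $g$.

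**2) Density.** Let $g$ have a sink $b$, and take $D$ as above. The map $(x,\tau)\mapsto X_\tau(x)$ is a diffeomorphism from $\partial D\times\mathbb R$ onto $\Gamma_b\setminus\{b\}$. Extend a non-constant smooth function on $\partial D$ to a function $\Theta$ constant on orbits, and set
$$
I(g)=\int_{\Gamma_b}\Theta\operatorname{curl}_\Gamma g\,dS.
$$
For $\theta\in C_c^\infty(\Gamma_b\setminus\{b\})$ and $\varepsilon$ small, the field $(1+\varepsilon\theta)g$ has the same orbits as $g$, and
$$
I((1+\varepsilon\theta)g)=I(g)-\varepsilon\int_{\Gamma_b}\theta\,(\nabla_\Gamma\Theta\times g)\cdot n\,dS.
$$
The fields $\nabla_\Gamma\Theta$ and $g$ are orthogonal, and both are non-zero at some point. So the last integral is non-zero for a suitable $\theta$. After an arbitrarily small perturbation, we may thus assume that $I(g)\ne0$.

With $\tau$ the time coordinate of this field, let $\varphi=\Theta\,\eta(\tau)$, where $\eta\in C_c^\infty(\mathbb R)$, $\eta\ge0$ and $\int\eta=1$. Then $\int_{\mathbb R}\varphi\circ X_{-t}\,dt=\Theta$ and $\int_{\mathbb R}|\varphi|\circ X_{-t}\,dt=|\Theta|$. For the boundary velocity $\Lambda g$, a change of time turns (2.1) into
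$$
M_\Lambda=\int_{\mathbb R}e^{\sigma t/\Lambda}\int_\Gamma\big(\sigma\operatorname{curl}_\Gamma g+\Lambda^{-1}\operatorname{curl}f\cdot n\big)(\varphi\circ X_{-t})\,dS\,dt.
$$
This function is analytic for $\Lambda>\sigma/\kappa$. By dominated convergence it tends to $\sigma I(g)\ne0$ as $\Lambda\to\infty$. It has therefore finitely many zeros in $[2\sigma/\kappa,\infty)$, and Theorem 2.1 gives (ii).

If $\kappa>2\sigma$, taking $\Lambda$ close to $1$ gives the density in (i). ♢

## 3. The exact threshold in the unit ball.

The next theorem shows that (2.2) cannot be weakened, for any $q$.

**Theorem 3.1.** *Consider (0.1) in $B$ with the data (0.4). Fix $\mathcal W=\alpha/\nu>0$ and $1<q<\infty$.*

*(i) If $2\mathcal W(1-1/q)\ge1$ and $\mu\ne0$, there is no solution in $V_q$, for any $\nu>0$.*

*(ii) If $2\mathcal W(1-1/q)<1$, then for every $\mu$ there is $\nu_0$ such that a solution in $V_q$ exists for all $\nu\ge\nu_0$.*

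*(iii) If $2\mathcal W(1-1/q)<1$, then for every $\nu>0$ outside a bounded set that can accumulate only at $0$, a solution in $V_q$ exists for all sufficiently small $|\mu|$.*

Every $\mathcal W$ satisfies the condition of (ii) when $q$ is close to $1$. So we obtain solutions of class $C^{1,\gamma}$ at every Weissenberg number.

**Proof.** For (i), take $\varphi=\eta(\tau)$ in Example 2, with $\eta\in C_c^\infty(\mathbb R)$ and $\int e^{-\sigma s}\eta(s)\,ds=1$. Its support lies in the basins of both poles, and $M(\varphi)=c_\sigma\ne0$ by (1.1). Theorem 2.1 excludes a solution.

For (ii) and (iii), fix $\beta$ such that
$$
0<\beta<1/q,\qquad 2(1-\beta)<\sigma.
$$
Let $Y$ be the Banach space of axisymmetric, divergence-free fields in $C^1(\overline B)$ that vanish on $\Gamma$, with the norm $\|w\|=\sup|Dw|$. We seek $u=U+\mu\xi+w$ with $w\in Y$ small. We shall use the weight
$$
\omega=\frac{r+d}{r^2d}=\frac1{rd}+\frac1{r^2}\ \ge1,\qquad d=1-|x|.
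$$
Since $\beta q<1$, we have $\omega^\beta\in L^q(B)$.

**First step.** We bound the stretching produced by $u$.

**Lemma 3.2.** *For $\mu$ in a bounded set, there are $\varepsilon,\delta,C>0$ such that, if $\|w\|\le\varepsilon$, the flow of $u=U+\mu\xi+w$ satisfies*
$$
|DX_t(x)|\le Ce^{(\sigma-\delta)t}\,\omega(X_t(x))^\beta\qquad(t\ge0,\ x\in B,\ r>0). \tag{3.1}
$$

**Proof.** The symmetric part of $DU$ has the eigenvalues $-x_3$ and $(x_3\pm3|x|)/2$, and $D\xi$ is skew-symmetric. Hence
$$
|DX_t|\le e^{(2+\varepsilon)t}. \tag{3.2}
$$

Write $u=\bar u+\varpi\xi$, where $\bar u$ is the meridian part and $|\varpi|\le C$. The stream function $\Psi=-\int_0^ru_3(s,x_3)\,s\,ds$ is constant on orbits, and $|\nabla\Psi|=r|\bar u|$. For $w=0$ it equals $\Psi_0=r^2(1-|x|^2)/2$.

We have $|w|\le\varepsilon d$. Integrating along a meridian arc $|x|=\text{const}$ from the nearer point on the axis gives $|\Psi-\Psi_0|\le\frac\pi2\varepsilon r^2d\le\Psi_0/3$ for small $\varepsilon$. So $\Psi$ is comparable to $r^2d$.

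The zeros of $U$ are the two poles, where $DU$ is invertible, and the circle on which $\Psi_0$ attains its maximum $1/8$. We treat two invariant regions.

*a) First case: $0<\Psi\le1/16$.* Here $\Psi_0\le3/32$, so $|U|\ge c(r+d)$. For small $\varepsilon$, both $|\bar u|$ and $|u|$ are then comparable to $r+d$.

Set $N=\nabla\Psi/|\nabla\Psi|^2$. The vectors $\bar u$, $\xi$, $N$ are orthogonal, so any vector $Z=b_1u+b_2\xi+b_3N$ satisfies
$$
|b_1|+|b_2|\le C|Z|/r. \tag{3.3}
$$
For a unit vector $e$, write $DX_t(x)e=a_1u+a_2\xi+a_3N$, with the basis evaluated at $X_t(x)$.

The identity $\Psi\circ X_t=\Psi$ shows that $a_3=e\cdot\nabla\Psi(x)$ is constant. It also gives $\frac d{dt}\nabla\Psi(X_t)=-Du^{\mathsf T}\nabla\Psi$, whence $|\dot N|\le C|N|$. Both $u(X_t)$ and $\xi(X_t)$ solve the linearized equation of the flow. Therefore
$$
\dot a_1u+\dot a_2\xi=a_3(Du\,N-\dot N). \tag{3.4}
$$
Since $|N|=1/(r|\bar u|)$, (3.3) gives
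$$
|\dot a_1|+|\dot a_2|\le\frac C{r^2|\bar u|}\le\frac C\Psi .
$$
At $t=0$ we also have $|a_1|+|a_2|\le C/r\le C/\Psi$. As $\Psi$ is constant on the orbit, $|a_1|+|a_2|\le C(1+t)/\Psi$. Using $|u|+|\xi|\le C(r+d)$ and $|N|\le C\omega$, we find
$$
|DX_t(x)|\le C(1+t)\,\omega(X_t(x)).
$$
Raise this to the power $\beta$, raise (3.2) to the power $1-\beta$, and multiply. This yields (3.1) as soon as $(1-\beta)(2+\varepsilon)<\sigma$.

*b) Second case: $\Psi\ge1/16$.* This region lies in $\{\Psi_0\ge1/32\}$, where $r$ is bounded below and $|U|^2$ is comparable to $1/8-\Psi_0$.

Take first $u=U$. Then $|U|$ varies by a bounded factor along each orbit, so $a_3N$ and the right side of (3.4) are bounded. Since $U\perp\xi$, we obtain $|DX_t|\le C(1+t)$ on $\{\Psi_0\ge1/32\}$, including the circle of zeros by continuity. The same bound holds for $U+\mu\xi$, whose flow differs by rotations.

Fix $T$ with $C(1+T)<e^{\sigma T/2}$. By continuous dependence, $|DX_T|\le e^{\sigma T/2}$ on $\{\Psi_0\ge1/32\}$ whenever $\|w\|\le\varepsilon$ and $\varepsilon$ is small. Iterating on the invariant set $\{\Psi\ge1/16\}$ gives $|DX_t|\le Ce^{\sigma t/2}$ there. ♢

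**Second step.** We solve the two linear problems. For $u$ as in Lemma 3.2 and $h\in C^0(\overline B)$ divergence-free, set
$$
\mathcal T_uh=\int_0^\infty e^{-\sigma t}(DX_t\,h)\circ X_{-t}\,dt.
$$
By (3.1),
$$
|\mathcal T_uh|\le C\|h\|_{L^\infty}\,\omega^\beta. \tag{3.5}
$$
The field $h_t=(DX_t\,h)\circ X_{-t}$ is divergence-free and satisfies $\partial_th_t+u\cdot\nabla h_t-h_t\cdot\nabla u=0$ in distributions. Hence $z=\mathcal T_uh$ is divergence-free and solves $\sigma z+u\cdot\nabla z-z\cdot\nabla u=h$.

By dominated convergence, $(u,h)\mapsto\mathcal T_uh$ is continuous from $C^1\times C^0$ to $L^q$. The operator $\mathcal T_u$ preserves axisymmetry, and $\sigma\mathcal T_u\xi=\xi$.

Next, let $h\in L^q(B)$ be divergence-free. Theorem 0.2 provides a divergence-free field $Sh\in W^{3,q}$, vanishing on $\Gamma$, with $-\operatorname{curl}\Delta Sh=h$. It is unique because $B$ is simply connected. So $S$ is a bounded linear operator that preserves axisymmetry. We claim that
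$$
|h|\le\omega^\beta\quad\Longrightarrow\quad\|Sh\|_{C^{1,\gamma}}\le C,\qquad\gamma=2-2\beta',\quad\beta'=\max(\beta,3/4). \tag{3.6}
$$

Indeed, $|h|\le(rd)^{-\beta'}+r^{-2\beta'}$. Using the coordinates $(x_1,x_2,d)$ near the poles, we find $\int_{B\cap B(x,s)}|h|\le Cs^{1+\gamma}$ for all $x$ and $s$.

Let $A$ be the potential of Theorem 0.2(a). Splitting its integral bound into $B(x,2s)$ and dyadic shells gives
$$
\int_{B\cap B(x,s)}|A|\le Cs^{2+\gamma}+Cs^3\sum_{j\ge1}(2^js)^{\gamma-1}\le Cs^{2+\gamma}.
$$
Set $\mathbb A=\nabla\Delta^{-1}(\mathbf 1_BA)$, so that $A=\operatorname{div}\mathbb A$ in $B$. The kernel of $\nabla\Delta^{-1}$ is $O(|x|^{-2})$ and its gradient is $O(|x|^{-3})$. Summing over dyadic shells shows that $\mathbb A$ is bounded and that, with $s=|x-x'|$,
$$
|\mathbb A(x)-\mathbb A(x')|\le C\sum_{j\le1}(2^js)^\gamma+Cs\sum_{j\ge1}(2^js)^{\gamma-1}\le Cs^\gamma .
$$
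Theorem 0.2(b) now proves (3.6).

**Third step.** The field $u=U+\mu\xi+w$ solves (0.2), hence (0.1), if $\operatorname{curl}(u-\alpha\Delta u)=\sigma\mathcal T_u\operatorname{curl}u$. Recall that $\operatorname{curl}U=-5\xi$, that $\sigma\mathcal T_u\xi=\xi$, and that $\Delta(U+\mu\xi)$ is constant. The condition therefore reads
$$
\alpha w=K_u(\mu\xi+w),\qquad K_u=S(\sigma\mathcal T_u-\mathrm{Id})\operatorname{curl}. \tag{3.7}
$$
The operator $K_u$ involves $\nu$ and $\alpha$ only through the fixed number $\sigma$.

By (3.5) and (3.6), $K_u$ maps bounded subsets of $Y\oplus\mathbb R\xi$ into bounded subsets of $Y\cap C^{1,\gamma}\cap W^{3,q}$, uniformly for $\|w\|\le\varepsilon$. Such subsets are relatively compact in $Y$. The map $(u,h)\mapsto K_uh$ is continuous into $W^{3,q}$, and by this compactness it is also continuous into $Y$. Every solution of (3.7) with $\|w\|\le\varepsilon$ gives $u\in V_q$.

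If $\alpha=\mathcal W\nu$ is large, the map $w\mapsto\alpha^{-1}K_u(\mu\xi+w)$ sends the ball $\|w\|\le\varepsilon$ into itself. Schauder's theorem proves (ii).

For (iii), suppose that $\alpha$ is not an eigenvalue of the compact operator $K_U$ on $Y$. Then $\|(\alpha-K_u)h\|\ge c\|h\|$ on $Y$ for $|\mu|+\|w\|$ small. Otherwise there would be $u_j\to U$ and unit vectors $h_j$ with $(\alpha-K_{u_j})h_j\to0$, and a subsequence would converge to an eigenvector.

By the Fredholm alternative, $\alpha-K_u$ is invertible, with a uniformly bounded inverse. Set
$$
\Phi(w)=\mu(\alpha-K_u)^{-1}K_u\xi .
$$
The identity $\alpha\Phi(w)=K_u(\mu\xi+\Phi(w))$ shows that $\Phi$ has relatively compact range and closed graph, so it is continuous. For $|\mu|$ small, it sends a fixed small ball of $Y$ into itself. Its fixed point solves (3.7). ♢

## 4. Appendix.

We keep the data (0.4), with $\mu\ne0$.

### 4.1 Solutions in $W^{2,p}$.

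The small-data theories of [6,14] work in $W^{2,p}$, $p>3$. Existence fails in these classes too. With $v=u-\alpha\Delta u$, equation (0.1) means that
$$
\int_Bv\cdot(\sigma\phi+\phi\cdot\nabla u-u\cdot\nabla\phi)=\sigma\int_Bu\cdot\phi \tag{4.1}
$$
for all divergence-free $\phi\in C_c^\infty(B)^3$.

**Proposition 4.1.** *If $3<p<\infty$ and $\alpha/\nu>p/(p-3)$, there is no solution in $W^{2,p}(B)$.*

**Proof.** The assumption reads $\sigma<1-3/p$. Near $\Gamma$, use the coordinates $m=x_3/|x|$, $y=(1-|x|^3)/3$ and the longitude $\theta$. Then $dx=dm\,dy\,d\theta$. Set $\ell=(1-m^2)^{1/2}$ and
$$
U_*=|x|e_3-mx-2my\,x/|x|^3+\mu\xi .
$$
The flow of $U_*$ is $\dot m=\ell^2$, $\dot y=2my$, $\dot\theta=\mu$. So $U_*$ is divergence-free, equals $g$ on $\Gamma$, and conserves $y\ell^2$.

The remainder $R=u-U_*$ is Lipschitz and vanishes on $\Gamma$, so $|R|\le Cy$. Its derivatives $\nabla_{\!s}R$ along the spheres $|x|=\text{const}$ vanish on $\Gamma$. Since $\operatorname{div}R=0$, the function $R\cdot\nabla y$ vanishes there together with its gradient. Hardy's inequality gives, near $\Gamma$,
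$$
H:=|R\cdot\nabla y|/y^2+|\nabla_{\!s}R|/y\in L^p .
$$

Let $\eta\in C_c^\infty(1,2)$ have integral $1$, and let $\zeta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Regard $E_\sigma$ as a function of $m$, and take in (4.1) the divergence-free field
$$
\phi=\chi\xi,\qquad\chi=E_\sigma(m)\,\zeta(\ell/\varepsilon)\,\varepsilon^{-3}\eta(y\ell^2/\varepsilon^3).
$$
On its support, $y$ is comparable to $\varepsilon^3/\ell^2$ and $y\le2\varepsilon\le2\ell$. Hence $|u\cdot\xi|\le C\ell^2$ there. By dominated convergence, the right side of (4.1) tends to $2\pi\sigma\mu\int_{-1}^1E_\sigma\,dm\ne0$ as $\varepsilon\to0$.

The integrand on the left equals
$$
(v\cdot\xi)(\sigma\chi-U_*\cdot\nabla\chi)-(v\cdot\xi)\,R\cdot\nabla\chi+\chi\,v\cdot(\xi\cdot\nabla R-e_3\times R).
$$
The first term comes only from the derivative of $\zeta$, and is supported where $y$, $\ell$ and $\varepsilon$ are comparable. We also have
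$$
|\chi|+y|\partial_y\chi|+\ell^2|\partial_m\chi|\le C\ell^{-\sigma}\varepsilon^{-3},\qquad|\xi|+|\nabla m|\le C\ell .
$$
Each of the three terms is therefore bounded by
$$
C\ell^{-\sigma}\varepsilon^{-3}y\,|v|(1+\ell H)\le C\ell^{-\sigma-2}|v|(1+\ell H).
$$

The part of the support where $L\le\ell\le2L$ has volume $O(\varepsilon^3)$. By Hölder's inequality, it contributes at most $C(L^{-\sigma-2}\varepsilon^{3-3/p}+L^{-\sigma-1}\varepsilon^{3-6/p})$. Summing over $L=2^j\varepsilon$, $j\ge0$, bounds the left side of (4.1) by
$$
C(\varepsilon^{1-\sigma-3/p}+\varepsilon^{2-\sigma-6/p}).
$$
This tends to zero, a contradiction. ♢

### 4.2 Time-dependent solutions.

We add $\partial_t(u-\alpha\Delta u)$ to the left side of the first equation of (0.1).

**Proposition 4.2.** *Let $\alpha/\nu>2$. Every solution $u\in L^\infty_{\rm loc}([0,\infty);H^3(B))$ satisfies $\|u(t)\|_{H^3}\ge ce^{\delta t}$ for some $c,\delta>0$ and almost all large $t$. In particular, no such solution is bounded or periodic in time.*

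**Proof.** The field $z$ satisfies (0.2) with $\partial_tz$ added. We may test this equation with $\nabla\varphi$, $\varphi\in C^\infty(\overline B)$: a cut-off near $\Gamma$ leaves no error in the limit, because $|u\cdot\nabla d|\le Cd$. With $\rho=z\cdot n$, this gives
$$
\frac d{dt}\langle\rho,\varphi\rangle+\langle\rho,\sigma\varphi-g\cdot\nabla\varphi\rangle=\int_\Gamma F\varphi\,dS.
$$

Let $\sigma\le k<1/2$. Split $E_k$ by a smooth partition of unity $\eta(\tau-j)$, $j\in\mathbb Z$. By scaling, the $j$-th piece and its derivative along $g$ have $H^{1/2}(\Gamma)$ norms $O(e^{kj-|j|/2})$. These are summable, so we may take $\varphi=E_k$.

Thus $a_k=\langle\rho,E_k\rangle$ solves $a_k'=(k-\sigma)a_k+c_k$. For $k>\sigma$,
$$
a_k(t)=e^{(k-\sigma)t}\Big(a_k(0)+\frac{c_k}{k-\sigma}\Big)-\frac{c_k}{k-\sigma}.
$$
As $k$ decreases to $\sigma$, $a_k(0)$ stays bounded while $c_k\to c_\sigma\ne0$. So the bracket is non-zero for some $k>\sigma$. Since $|a_k(t)|\le C\|u(t)\|_{H^3}$, the result follows. ♢

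## References

[1] P. Becherer, W. van Saarloos and A. N. Morozov, Stress singularities and the formation of birefringent strands in stagnation flows of dilute polymer solutions, J. Non-Newtonian Fluid Mech., 157 (2009), pp. 126–132.

[2] J. M. Bernard, Stationary problem of second-grade fluids in three dimensions: existence, uniqueness and regularity, Math. Methods Appl. Sci., 22 (1999), pp. 655–687.

[3] J. M. Bernard, Problem of second grade fluids in convex polyhedrons, SIAM J. Math. Anal., 44 (2012), pp. 2018–2038.

[4] J. M. Bernard, Solutions in $H^1$ of the steady transport equation in a bounded polygon with a fully non-homogeneous velocity, arXiv preprint, December 2016.

[5] J. M. Bernard, Fully non-homogeneous problem of two-dimensional second grade fluids, arXiv:1702.02077.

[6] D. Bresch and J. Lemoine, On the existence and uniqueness of a solution for second or third grade fluids, C. R. Acad. Sci. Paris, Sér. I, 324 (1997), pp. 605–610.

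[7] L. Cattabriga, Su un problema al contorno relativo al sistema di equazioni di Stokes, Rend. Sem. Mat. Univ. Padova, 31 (1961), pp. 308–340.

[8] D. Cioranescu and E. H. Ouazar, Existence and uniqueness for fluids of second grade, in *Nonlinear Partial Differential Equations and Their Applications*, Collège de France Seminar, Pitman, Boston, 1984, pp. 178–197.

[9] V. Coscia and G. P. Galdi, Existence, uniqueness and stability of regular steady motions of a second-grade fluid, Int. J. Non-Linear Mech., 29 (1994), pp. 493–506.

[10] M. Giaquinta and G. Modica, Non linear systems of the type of the stationary Navier–Stokes system, J. Reine Angew. Math., 330 (1982), pp. 173–214.

[11] V. Girault and L. R. Scott, Analysis of a two-dimensional grade-two fluid model with a tangential boundary condition, J. Math. Pures Appl., 78 (1999), pp. 981–1011.

[12] M. J. M. Hill, On a spherical vortex, Philos. Trans. Roy. Soc. London A, 185 (1894), pp. 213–245.

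[13] T. Iwaniec and A. Lutoborski, Integral estimates for null Lagrangians, Arch. Rational Mech. Anal., 125 (1993), pp. 25–79.

[14] S. Pollock and L. R. Scott, An algorithm for the grade-two rheological model, ESAIM Math. Model. Numer. Anal., 56 (2022), pp. 1007–1025.

[15] M. Renardy, A comment on smoothness of viscoelastic stresses, J. Non-Newtonian Fluid Mech., 138 (2006), pp. 204–205.

[16] B. Thomases and M. Shelley, Emergence of singular structures in Oldroyd-B fluids, Phys. Fluids, 19 (2007), 103103.

[17] Y. Yomdin, Volume growth and entropy, Israel J. Math., 57 (1987), pp. 285–300.

[18] L.-S. Young, Entropy of continuous flows on compact 2-manifolds, Topology, 16 (1977), pp. 469–471.
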